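# Translations and the de Rham theorem for metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lytchak recently proved that any two product decompositions of a bounded metric space, or of a complete metric space without line factors, have a common refinement. He deduced a de Rham decomposition theorem for proper and complete metric spaces. We give a short elementary proof of the refinement theorem, with hypotheses on only one factor. Two decompositions without a common refinement produce a group of translations, and Pythagoras' theorem shows that these translations can be approximately halved. We then derive the decomposition theorem without using any earlier splitting theorem.

## 1. Introduction

Metric spaces are nonempty, and products carry the metric
$$d((a,b),(a',b'))^2=d(a,a')^2+d(b,b')^2.$$
We fix a base point $o\in X$ and identify each factor of $X$ with its fibre through $o$. Factors are closed subsets of $X$. An infinite product $\prod X_i$ of pointed spaces consists of the families $(x_i)$ with $\sum d(x_i,o_i)^2<\infty$.

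A *line factor* is a factor isometric to $\mathbb R$. A space is *irreducible* if it has more than one point and is not a product of two spaces that each have more than one point. It is *proper* if closed balls are compact.

**Theorem 1 (common refinement).** *Let $X=A\times B=C\times D$ be two decompositions of a metric space. Suppose that $A$ is bounded, or that $A$ is complete and has no line factor. Then $A=(A\cap C)\times(A\cap D)$, the analogous statements hold for $B,C,D$, and*
$$X=(A\cap C)\times(A\cap D)\times(B\cap C)\times(B\cap D).$$

If $X$ is bounded, or complete without line factors, then so is $A$. Thus Theorem 1 contains the central result of Lytchak's paper, [L, Theorem E].

**Theorem 2 (de Rham decomposition; [L, Theorems D and 7.1]).** *Every complete metric space has a decomposition*
$$X=H\times Z\times\prod_{i\in I}X_i,$$
*where $H$ is a Hilbert space, $Z$ has no irreducible factor, and the $X_i$ are irreducible and not isometric to $\mathbb R$. For each base point, the fibres $H$, $Z$ and $X_i$ are unique, up to permutation of the $X_i$.*

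*If $X$ is proper, then $H$ is finite-dimensional, $Z$ is a point, $I$ is finite or countable, and the $X_i$ are proper.*

**Corollary 3 (Ulam's question for proper spaces; [L, Theorem A]).** *If $X,Y$ are proper and $X^n$ is isometric to $Y^n$ for some $n\ge1$, then $X$ is isometric to $Y$.*

### Previous results

Unique decomposition was known for complete Riemannian manifolds [dR, EH], compact subsets of Euclidean spaces [M], finite metric spaces [AF], and finite-dimensional geodesic spaces [FL]. Foertsch, Lytchak and Soultanis [FLS] constructed the Hilbert factor of a complete space. The general results are due to Lytchak [L], and I know of no other proof of his refinement and decomposition theorems. The later preprint [C] treats cancellation and roots for compact spaces.

Lytchak embeds $X$ in a vector space $V$, on which decompositions become linear projections, and proves that these projections commute. For bounded $X$ he uses the oscillation norm and the commutation theorem for $L$-projections. For complete $X$ he introduces a convex functional $\Phi$ on $V$ and establishes:

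- local Lipschitz continuity of $\Phi$, and directional differentiability at points of $X$;
- a variational characterization of $X$ inside $V$;
- the existence of "quadratic directions" of $\Phi$, through a functional equation and a regularity argument;
- the passage from quadratic directions to line factors.

His proof of Theorem 2 also uses [FLS] and Papert Strauss's structure theorem for compact topological Boolean algebras [PS].

### What is new

We keep Lytchak's embedding, which goes back to Schoenberg [S] and is constructed in Section 2. We need none of the other tools just listed. They are replaced by two observations about the projections $P,Q$ onto $A,C$.

1. For every $b\in B$, the set $X$ is invariant under translation by $PQb$. This takes three lines and settles the bounded case.
2. Alternately reflecting and projecting shows that a suitable group of such translations has a closure divisible by $2$. This settles the complete case.

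The same translations give the Hilbert factor of [FLS] directly. A separated-sequence argument replaces [PS].

Reducing refinement to commutation, viewing irreducible factors as atoms, and deducing Corollary 3 by a matching are ideas from [L]. Lemma 4 is a version of a limit argument in [FLS] and [L]. All of these steps are proved here. We do not revisit the two further applications of the refinement theorem in [L, Theorems B and C].

## 2. Products as orthogonal sums

For $x,y\in X$ put
$$\langle x,y\rangle=\tfrac12\bigl(d(o,x)^2+d(o,y)^2-d(x,y)^2\bigr).$$
Extend this bilinearly to the real vector space with basis $X$, and divide by the subspace of vectors orthogonal to everything. The quotient $V$ carries a nondegenerate symmetric bilinear form, and
$$\langle x-y,x-y\rangle=d(x,y)^2\qquad(x,y\in X).\tag{1}$$
So we may regard $X$ as a spanning subset of $V$, with $o=0$. The form may be indefinite. We write $|v|=\langle v,v\rangle^{1/2}$ only when $v$ is a point of $X$ or a difference of two such points.

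Say that $v_n\to v$ *weakly* if $\langle v_n,w\rangle\to\langle v,w\rangle$ for all $w\in V$. Weak limits are unique and respect linear operations. Each function $\langle\cdot,w\rangle$ is continuous on $X$, so convergence in $X$ implies weak convergence. Hence:

> **(W)** If a Cauchy sequence in a complete subset $K\subset X$ converges weakly to $v\in V$, then $v\in K$.

If $X=A\times B$, then $\langle(a,b),(a',b')\rangle=\langle a,a'\rangle+\langle b,b'\rangle$. It follows that $A\perp B$ and, by nondegeneracy, that $(a,b)=a+b$ in $V$. Conversely, suppose that $A,B\subset X$ contain $0$, are orthogonal, and satisfy $A+B\subset X$. Then $A+B$ is their metric product, by (1).

For a decomposition $X=A\times B$, the spans of $A$ and $B$ are orthogonal and add up to $V$. By nondegeneracy their sum is direct. Let $P$ be the projection onto the first along the second, and write $\bar P=1-P$. Then $P$ is a self-adjoint idempotent with $A=PX$ and $B=\bar PX=X\cap A^\perp$, and
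$$Px+\bar Py\in X\qquad(x,y\in X).\tag{2}$$
We call any self-adjoint linear idempotent $P$ on $V$ satisfying (2) a *splitting*. Every splitting gives a decomposition $X=PX\times\bar PX$.

## 3. Proof of Theorem 1

Let $P,Q$ be the splittings with $PX=A$ and $QX=C$. Consider the group of translations
$$T=\{v\in V: X+v=X\}.$$
It is contained in $X$, since $0\in X$. It is invariant under every splitting $E$, because $x\pm Ev=E(x\pm v)+\bar Ex\in X$ for $x\in X$ and $v\in T$. The set $T\cap B=T\cap\ker P$ is a group, and therefore so is
$$G=PQ(T\cap B)\subset T\cap A.$$

**Step 1: $PQB\subset T$ and $\bar PQA\subset T$.**

Let $a\in A$ and $b\in B$. Apply (2) for $Q$ to the points $a+b$ and $a$, in both orders. This shows that $a+Qb$ and $a+\bar Qb$ lie in $X$. Now apply $P$. Since $P\bar Qb=-PQb$, we get
$$a\pm PQb\in A.$$
As $X=A+B$, it follows that $PQb\in T$. Exchanging $A$ and $B$ gives the second inclusion.

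**Step 2: if $G=0$, then $PQ=QP$ and the conclusion of the theorem holds.**

For $a\in A$, the point $b=\bar PQa$ lies in $T\cap B$ by Step 1. Thus $PQb\in G$, and
$$|b|^2=\langle b,\bar PQPa\rangle=\langle PQb,a\rangle=0.$$
Hence $\bar PQP=0$. So $QP=PQP$ is self-adjoint, and therefore equals $PQ$.

Now each $a\in A$ is the sum of $Qa\in A\cap C$ and $\bar Qa\in A\cap D$. Conversely, the sum of a point of $A\cap C$ and a point of $A\cap D$ lies in $C+D=X$ and is fixed by $P$, so it lies in $A$. Thus $A=(A\cap C)\times(A\cap D)$. The same argument applies to $B$, $C$ and $D$.

If $A$ is bounded, then $G=0$, since $|ng|=n|g|$ for $g\in G$ and $n\ge1$. This finishes the bounded case.

**Step 3: $2G$ is dense in $G$.**

Given $b_0\in T\cap B$, define
$$b_{n+1}=\bar P(1-2Q)b_n=b_n-2\bar PQb_n.$$
By the invariance of $T$, all $b_n$ lie in $T\cap B$, and $b_0-b_n\in2(T\cap B)$.

The reflection $1-2Q$ preserves the form, and $(1-2Q)b_n=b_{n+1}-2PQb_n$ is an orthogonal sum. Hence
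$$|b_n|^2=|b_{n+1}|^2+4|PQb_n|^2.$$
All three vectors are points of $X$, so all terms are nonnegative. Summing over $n$ gives $|PQb_n|\to0$. Therefore the points $PQ(b_0-b_n)\in2G$ converge to $PQb_0$.

**Step 4: if $A$ is complete and $G\ne0$, then $A$ has a line factor.**

Let $K$ be the closure of $G$ in $A$, and let $v\in K$. By Step 3, $v=\lim 2g_n$ with $g_n\in G$. For $a\in A$ and $m\in\mathbb Z$, the sequences $a+2g_n$ in $A$ and $mg_n$ in $K$ are Cauchy by (1). So (W) gives
$$a+v\in A\qquad\text{and}\qquad \tfrac m2\,v\in K.$$
Iterating, $tv\in K$ for all dyadic rationals $t$. By (1) and (W) again, this holds for all real $t$.

Thus there is $e\in K$ with $|e|=1$ and $A+\mathbb Re=A$. Writing $a=(a-\langle a,e\rangle e)+\langle a,e\rangle e$, we obtain
$$A=(A\cap e^\perp)\times\mathbb Re.\tag{3}$$

So $G=0$ under either hypothesis of the theorem, and Step 2 completes the proof. ∎

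The telescoping sum in Step 3 is the one familiar from von Neumann's method of alternating projections.

## 4. Proof of Theorem 2

Let $X$ be complete. We use two rules.

**(a)** If splittings $P,Q$ commute, then $PQ$ is a splitting, because
$$PQx+(1-PQ)y=P(Qx+\bar Qy)+\bar Py\in X.$$
If moreover $PQ=0$, then $P+Q=1-\bar P\bar Q$ is a splitting.

**(b)** Write $Q\le P$ if $QX\subset PX$. This means $PQ=Q$, or equivalently, by taking adjoints, $QP=Q$. In that case $QX$ is a factor of $PX$, by the second paragraph of Step 2. So the factors of $PX$ are exactly the factors of $X$ contained in $PX$. In particular, irreducible factors correspond to minimal nonzero splittings, which we call *atoms*.

### 4.1. The Hilbert factor

Put $H=\{v\in V:\mathbb Rv\subset T\}$. This is a linear subspace of $V$ contained in $X$. It is closed in $X$: if $v_n\in H$ converge to $v\in X$, then (W) applied to $x+tv_n$ gives $x+tv\in X$ for all $x\in X$ and $t\in\mathbb R$. By (1), $H$ is a Hilbert space.

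For $x\in X$, the linear functional $\langle x,\cdot\rangle$ is continuous on $H$. By the Riesz representation theorem, $x-h\perp H$ for some $h\in H$. Since $X+H=X$, we get
$$X=H\times Y,\qquad Y=X\cap H^\perp.$$

*Every factor $A$ isometric to a Hilbert space lies in $H$.* Take an isometry $f$ from a Hilbert space onto $A$ with $f(0)=0$. It preserves scalar products. So $f(u+tv)-f(u)-tf(v)$ is orthogonal both to $A$ and to the complementary factor, and hence vanishes. Thus $A$ is a linear subspace of $V$, and $X+A=X$.

*If $PX$ has no line factor, then $PH=0$.* For $h\in H$ we have $Ph\in X$ and $PX+\mathbb R\,Ph=PX$. If $Ph\neq0$, this gives a line factor as in (3).

By the first fact, $Y$ has no line factor. Now consider any decomposition of the form stated in the theorem. Its Hilbert factor lies in $H$. Its other factors have no line factors, since $\mathbb R$ is irreducible, so their projections annihilate $H$. Hence its Hilbert factor equals $H$, and the product of its other factors equals $Y$.

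For existence and uniqueness we may therefore replace $X$ by $Y$. **From now on $X$ has no line factor.** By Section 3, all splittings then commute.

### 4.2. The irreducible factors

**Lemma 4.** *Let $\mathcal F$ be a nonempty set of splittings closed under products, regarded as a decreasing net. Then $\mathcal F$ converges pointwise on $X$ to a splitting $E$, and $E\le P$ for all $P\in\mathcal F$.*

*Proof.* Fix $x,y\in X$ and put $z_P=Px+\bar Py\in X$. For $Q\le P$, the operator $P-Q$ is a self-adjoint idempotent, so
$$d(z_P,z_Q)^2=d(Px,Py)^2-d(Qx,Qy)^2.$$
Thus the nonnegative numbers $d(Px,Py)^2$ decrease along the net and converge. It follows that $(z_P)$ is Cauchy and converges in $X$.

Taking $y=0$ and using linearity, we see that $Pv$ has a weak limit $Ev$ for every $v\in V$. The map $E$ is linear and self-adjoint, and $Ex+\bar Ey=\lim z_P\in X$. For $P\in\mathcal F$ we have $QP=Q$ for all $Q\le P$, so $EP=E$. Taking adjoints gives $PE=E$, and passing to the limit gives $E^2=E$. ∎

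*Existence.* Let $(E_i)_{i\in I}$ be all the atoms, and put $X_i=E_iX$. By minimality, $E_iE_j=0$ for $i\ne j$. Apply Lemma 4 to the splittings $1-\sum_{i\in F}E_i$, with $F\subset I$ finite. Call the limit $N$ and put $Z=NX$. Since $NE_i=0$ for all $i$, the space $Z$ has no irreducible factor.

Passing to the limit over $F$ in Pythagoras' formula gives
$$d(x,y)^2=d(Nx,Ny)^2+\sum_{i\in I}d(E_ix,E_iy)^2.$$
So $x\mapsto(Nx,(E_ix)_i)$ embeds $X$ isometrically in $Z\times\prod X_i$. The image is complete, hence closed. By repeated use of (2), it contains every point with only finitely many nonzero coordinates. These points are dense, so the embedding is onto.

*Uniqueness.* Let $X=Z'\times\prod X'_j$ be another such decomposition. Each $X'_j$ is irreducible, so it is one of the $X_i$. If some $X_i$ did not occur, its projection to every $X'_j$ would vanish. It would then lie in $Z'$ and be an irreducible factor of $Z'$, which is impossible. So the two families coincide, and
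$$Z'=\{x\in X:E_ix=0\text{ for all }i\}=Z.$$

### 4.3. Proper spaces

Factors of a proper space are closed, hence proper. In particular, the Hilbert factor is finite-dimensional.

Choose $x_i\in X_i\setminus\{0\}$. Since $d(x_i,x_j)\ge|x_i|$ for $i\neq j$, for each $n$ only finitely many $i$ satisfy $1/n\le|x_i|\le n$. So $I$ is finite or countable.

It remains to show that $Z$ is a point. We imitate the construction of Rademacher functions on an atomless measure space. Replace $X$ by $Z$, so that there are no atoms, and suppose $0\ne z\in X$. For a splitting $P$ put
$$\mu(P)=|Pz|^2=\langle Pz,z\rangle.$$
This function is nonnegative and additive.

*Claim. For each splitting $P$ there is a splitting $P'\le P$ with $\frac13\mu(P)\le\mu(P')\le\frac23\mu(P)$.*

Suppose not. Then $\mu(P)>0$, and for every $Q\le P$ the set
$$\mathcal F=\{Q\le P:\mu(Q)>\tfrac23\mu(P)\}$$
contains $Q$ or $P-Q$. For $Q,Q'\in\mathcal F$, the inequality $\mu((P-Q)(P-Q'))\ge0$ gives
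$$\mu(QQ')\ge\mu(Q)+\mu(Q')-\mu(P)>\tfrac13\mu(P),$$
so $QQ'\in\mathcal F$.

The limit $E$ from Lemma 4 satisfies $\mu(E)\ge\frac23\mu(P)>0$. Let $Q\le E$. If $Q\in\mathcal F$, then $Q=E$. Otherwise $Q\le E\le P-Q$, so $Q=0$. Thus $E$ is an atom. This contradiction proves the claim.

Now define splittings $Q_1=0,Q_2,\dots$ inductively. Given $Q_1,\dots,Q_n$, expand
$$1=\prod_{k=1}^n(Q_k+\bar Q_k)=\sum_jP_j.$$
The $P_j$ are mutually orthogonal splittings, and each $P_jQ_k$ is $0$ or $P_j$. Choose $P_j'\le P_j$ as in the claim, and put $Q_{n+1}=\sum_jP'_j$.

For $k\le n$, the operator $P_j(Q_{n+1}-Q_k)$ is either $P'_j$ or $-(P_j-P'_j)$. Hence
$$d(Q_{n+1}z,Q_kz)^2\ge\tfrac13\sum_j\mu(P_j)=\tfrac13|z|^2.$$
So the sequence $(Q_nz)$ lies in the closed ball of radius $|z|$ about $0$ and has no convergent subsequence. This contradicts properness. ∎

## 5. Proof of Corollary 3

We follow [L]. We use the classical theorem that every $n$-regular bipartite multigraph with $1\le n<\infty$, finite or infinite, has a perfect matching [KV]. Note also that a pointed product is unchanged when its base point is replaced by another of its points.

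By Theorem 2, write $X=\mathbb R^k\times\prod_{i\in I}X_i$ and $Y=\mathbb R^l\times\prod_{j\in J}Y_j$, with base points $o$ and $o'$. The non-Euclidean irreducible factors of $X^n$ and $Y^n$ are indexed by $I\times\{1,\dots,n\}$ and $J\times\{1,\dots,n\}$.

Let an isometry $X^n\to Y^n$ send $(o,\dots,o)$ to $w$. Uniqueness at the base point $w$ gives $k=l$. It also gives a bijection $(i,r)\mapsto(j,s)$ of the index sets and, for each such pair, an isometry $X_i\to Y_j$ sending $o$ to the coordinate $w_{j,s}$ of $w$.

Regard each pair as an edge from $i$ to $j$. This defines an $n$-regular bipartite multigraph. A perfect matching selects a bijection $I\to J$ together with isometries $X_i\to Y_j$ sending $o$ to points $w_{j,s(j)}$. Since
$$\sum_j d(w_{j,s(j)},o')^2\le d\bigl(w,(o',\dots,o')\bigr)^2<\infty,$$
these points are the coordinates of a point of $\prod Y_j$. So the product of the selected isometries maps $\prod X_i$ isometrically onto $\prod Y_j$. ∎

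## 6. Remark on other exponents

Sections 2 and 3 apply to $\ell^p$-products, $1\le p<\infty$, once $d^2$ is replaced by $d^p$. Then $|x-y|=d(x,y)^{p/2}$. We never used a triangle inequality for $|\cdot|$, so the arguments are unchanged. The factor $\mathbb Re$ in (3) now has the metric $|s-t|^{2/p}$.

For $p>2$, Theorem 1 therefore holds with $(\mathbb R,|s-t|^{2/p})$ in place of the line. For $p<2$ and $v\in T$, we have
$$2^{2/p}d(0,v)=d(0,2v)\le d(0,v)+d(v,2v)=2d(0,v),$$
so $T=0$. By Steps 1 and 2, any two $\ell^p$-decompositions of any metric space then have a common refinement. These statements are metric counterparts of Behrends's theorem that $L^p$-projections on a Banach space commute for $p\ne2$ [B].
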